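\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\spin}{\operatorname{sp}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Root numbers of curves: an exact criterion]{Root numbers of curves:\\ a necessary and sufficient condition}
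\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be a self-dual Artin representation of a number field. Theorems of D.~Rohrlich and M.~Sabitova give sufficient conditions for the root number $W(X,\tau)$ to be $1$ for every curve $X$ of genus $g$. We find the exact condition for all sufficiently large $g$: on each decomposition group, $\tau$ must have even inner product with every representation realizable over $\bQ$. For twists of even dimension and trivial determinant we determine all systems of local signs that come from curves of genus $g$. We also prove an $\ell$-adic form of the sufficient condition, which applies to the odd cohomology of every smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the root number
$$
W(X,\tau)=\prod_vW(X_v,\tau_v)=\pm1
$$
of a curve $X$ over a number field $F$, twisted by a self-dual complex representation $\tau$ of a finite Galois group $G=\Gal(L/F)$. Here $v$ runs over the places of $F$, and $\tau_v$ is the restriction of $\tau$ to a decomposition group $G_v$. The root number is the sign in the conjectural functional equation of $L(J_X,\tau,s)$, where $J_X$ is the Jacobian. By the refined conjecture of Birch and Swinnerton-Dyer it should be $(-1)^{\pair{J_X(L)\otimes\bC,\tau}}$. In particular it should be $1$ if $\tau$ is irreducible with Schur index $m_\bQ(\tau)=2$.

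M.~Sabitova (\cite{s1}, Thm.~1.1) proved this for curves of genus $g$, assuming that $G_v$ is abelian at all places of residue characteristic at most $2g+1$. Her theorem generalizes one of D.~Rohrlich on elliptic curves (\cite{r1}, Prop.~E), and in \cite{s2} it is stated for abelian varieties. The case of symplectic $\tau$ goes back to \cite{r1}, Prop.~2, and M.~Bisatt \cite{bi} gave explicit formulas for tame reduction; see also \cite{bd}, \S2.

We determine exactly when the conclusion of Sabitova's theorem holds, for all large $g$. Let $E$ be a subfield of $\bC$. We call a self-dual representation $\tau$ of a finite group {\it even over $E$} if $\pair{R,\tau}$ is even for every representation $R$ of that group which is realizable over $E$. By Frobenius reciprocity, this property passes to restrictions to subgroups.

\begin{thm}\label{th:1}
There is an integer $g_0$, depending only on $[L:F]$, such that for every self-dual representation $\tau$ of $G$ and every $g\ge g_0$ the following are equivalent:
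\begin{enumerate}[\rm(a)]
\item $W(X,\tau)=1$ for every curve $X$ of genus $g$ over $F$;
\item $W(A_v,\tau_v)=1$ for every abelian variety $A$ over $F$, of any dimension, and every place $v$;
\item $\tau_v$ is even over $\bQ$ for every place $v$.
\end{enumerate}
\end{thm}

An irreducible self-dual $\tau$ with $m_\bQ(\tau)=2$ satisfies (c), whatever the groups $G_v$ are. So do some irreducible representations of Schur index $1$ (Remark \ref{r:1}). The lower bound on $g$ cannot be dropped, nor made independent of $[L:F]$ (Remark \ref{r:2}).

The necessity of (c) comes from a stronger result. For a finite group $D$ let $\cT(D)$ be the set of its self-dual representations of even dimension and trivial determinant. Let $\cR(D)$ be the group of functions $\tau\mapsto(-1)^{\pair{R,\tau}}$ on $\cT(D)$, with $R$ realizable over $\bQ$. It is trivial if $D$ is cyclic, since then every $\tau\in\cT(D)$ has the form $\theta\oplus\theta^*$.

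\begin{thm}\label{th:2}
Let $g\ge g_0$. As $X$ runs over the curves of genus $g$ over $F$, the family of functions $\big(W(X_v,\cdot)|_{\cT(G_v)}\big)_v$ runs over exactly the group $\prod_v\cR(G_v)$.
\end{thm}

Sufficiency comes from a statement about a single Galois representation, with no assumption of purity or compatibility. Let $E$ be a finite extension of $\bQ_\ell$, viewed in $\bC$ by an isomorphism $\imath:\overline E\cong\bC$.

\begin{thm}\label{th:3}
Let $V$ be a continuous representation of $\Gal(\overline F/F)$ over $E$, de Rham above $\ell$, with a nondegenerate alternating equivariant pairing $V\times V\to E(-i)$, where $i$ is odd. Let $v$ be a finite place, possibly above $\ell$. If $\tau_v$ is even over $E$, or symplectic, then $W(V_v\otimes\tau_v)=1$.
\end{thm}

\begin{cor}\label{c:var}
Let $\tau$ be irreducible and self-dual with $m_\bQ(\tau)=2$. There is a pair $(\ell,\imath)$, depending only on $\tau$, such that all local root numbers of $H^i(Y_{\overline F},\bQ_\ell)\otimes_\imath\tau$ are $1$, for every smooth projective variety $Y$ over $F$ and every odd $i$.
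\end{cor}

These root numbers are conjecturally independent of $(\ell,\imath)$. We neither use nor prove this for $i>1$.

The proofs begin with a reduction, in the manner of Brauer, Witt and Roquette, to orthogonal representations $\rho$ induced from a cyclic normal subgroup of a local Galois group. Either the sum of the conjugates of $\rho$ is a virtual permutation representation, or $\rho$ is induced through an unramified quadratic extension. In the second case an unramified twist of the inducing character turns $\rho$ into a symplectic representation $\tilde\rho$; this device is used for tame characters in \cite{r1} and \cite{s1}. If $m_E(\rho)=2$, a Brauer class forces $\tilde\rho$ to have even multiplicity in $V$, and this leads to Theorem \ref{th:3}. If $m_\bQ(\rho)=1$, we realize $\tilde\rho$ in the cohomology of wildly ramified curves. We then attach these curves to one another on a rational surface and smooth the result, which leads to Theorem \ref{th:2}.

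Section \ref{s:local} contains the local results, and Section \ref{s:global} the proofs of the theorems. Proofs of the auxiliary results on finite groups and Brauer classes are given in Appendix \ref{ap:a}. The wildly ramified curves are constructed in Appendix \ref{ap:b}, and the smoothing is done in Appendix \ref{ap:c}.

Curves are smooth, projective and geometrically connected, unless they are called nodal or plane.

\section{Local case}\label{s:local}
\subsection{General facts and notation}\label{sub:gen}

Let $K$ be a finite extension of $\bQ_p$ with residue field of order $q=p^k$. Let $\cW_K$ be its Weil group, $I_K$ the inertia group, and $\Phi=\Phi_K$ a geometric Frobenius element. Let $\om$ and $\eta=\eta_K$ be the unramified characters with $\om(\Phi)=q^{-1}$ and $\eta(\Phi)=-1$. Complex representations of $\cW_K$ are taken to be semisimple, and restrictions are often left out of the notation. The inner product of an orthogonal and a symplectic representation is even.

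We write $a(U)=\Sw(U)+\dim U-\dim U^{I_K}$ for the conductor exponent. We use the standard properties of local constants \cite{ta}, among them
\begin{align}
W(U\otimes\eta)&=(-1)^{a(U)}W(U)&&\text{if }2\mid\dim U,\label{eq:eta}\\
W(\Ind_{K'/K}U)&=W(U)&&\text{if }4\mid\dim U.\label{eq:ind}
\end{align}
For a symplectic representation $\pi$ of $\cW_K$ and an Artin representation $\tau$ put
$$
w(\pi,\tau)=W(\pi\otimes\tau)/W(\tau)^{\dim\pi}.
$$
This does not depend on the additive character. It is multiplicative in $\tau$, and $w(\pi,\Ind_{K'/K}\tau')=w(\pi|_{K'},\tau')$. For self-dual $\tau$ it equals $W(\pi\otimes\tau)\det\tau(-1)^{\dim\pi/2}=\pm1$. For symplectic $\tau$ it equals $1$ (\cite{r1}, Prop.~2 and the remark following it).

\begin{lem}\label{l:dih}
Let $K''/K'$ be an unramified quadratic extension, $\phi$ a character of finite order of $K''^\times/K'^\times$, and $\eta=\eta_{K''}$. Let $\pi$ be a symplectic representation of $\cW_{K'}$, and $\tau$ an orthogonal Artin representation of $K'$ of even dimension and trivial determinant. Then
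\begin{enumerate}[\rm(i)]
\item $w(\pi,\Ind_{K''/K'}\phi)=(-1)^{\Sw(\pi\otimes\phi)+\pair{\pi,\phi\eta}}$;
\item $W(\tau\otimes\Ind_{K''/K'}(\phi\eta))=(-1)^{\Sw(\tau\otimes\phi)+\pair{\tau,\phi}}$;
\item $\dim(\pi\otimes\phi)^{I_{K''}}\equiv\pair{\pi,\phi\eta}$ and $\dim(\tau\otimes\phi)^{I_{K''}}\equiv\pair{\tau,\phi}$ modulo $2$.
\end{enumerate}
Here conductors and inner products are taken over $K''$.
\end{lem}

\begin{proof}
The representation $\Ind\phi$ is orthogonal and $\Ind(\phi\eta)$ is symplectic. Let $U$ be $\pi$ or $\tau$. For an unramified character $\nu$ of $K''$ put $m_\nu=\pair{U,\phi\nu}$. The dual of $\Ind(\phi\nu)$ is $\Ind(\phi\nu^{-1})$, so $m_\nu=m_{\nu^{-1}}$ and
$$
\dim(U\otimes\phi)^{I_{K''}}=\sum_\nu m_\nu\equiv m_1+m_\eta\pmod2.
$$
Since $m_1$ is even for $U=\pi$ and $m_\eta$ is even for $U=\tau$, we get (iii). Now (i) follows from $w(\pi,\phi\eta)=1$ and \eqref{eq:eta}.

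The representation $\tau\otimes\phi$ is conjugate-orthogonal. Such a representation has root number $1$ for additive characters trivial on $K'$ (\cite{ggp}, Prop.~5.2). Passing to a character that factors through the trace multiplies the root number by $\phi(u)^{\dim\tau}$, where $u^2\in K'$, and this factor is $1$. Induction from $K''$ multiplies it by $(\pm1)^{\dim\tau}=1$. So (ii) follows from \eqref{eq:eta} and (iii).
\end{proof}

Let $E/\bQ_\ell$ and $\imath$ be as in the introduction. A {\it polarized $E$-representation} is a continuous representation $V$ of $\Gal(\overline K/K)$ over $E$, de Rham if $\ell=p$, with a nondegenerate alternating equivariant pairing into $E(-1)$. Let $\sg'=(\sg,N)$ be its Frobenius-semisimple Weil--Deligne representation (\cite{ta}, \cite{fo}). The isomorphism class of $\sg'$ is invariant under $\Aut(\bC/E)$, and
$$
\pi=\pi(V)=\sg\otimes\om^{1/2}
$$
is symplectic.

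If $V=H^1(A_{\overline K},E)$ for an abelian variety $A$, then $\sg'$ is independent of $E$ and $\imath$, including when $\ell=p$ (\cite{bcgp}, Prop.~2.8.1 and its proof, which is local). We then write $\sg'(A)$ and $\pi(A)$, and likewise for curves. By \cite{s2}, Prop.~1.10,
\begin{equation}\label{eq:ab}
\sg'(A)\cong\kappa\oplus(\chi\otimes\om^{-1}\otimes\spin(2)),
\end{equation}
where $\kappa$ is a representation of $\cW_K$, pure of weight $1$, and $\chi$ is an Artin representation realizable over $\bQ$. Here $\spin(n)$ is the special representation, with underlying characters $1,\om,\dots,\om^{n-1}$.

The next lemma is a case of the Galois invariance proved by Rohrlich \cite{r2}.

\begin{lem}\label{l:gal}
If $\gamma\in\Aut(\bC)$, $\sg^\gamma\cong\sg$, and $\tau$ is self-dual, then $w(\pi,\tau^\gamma)=w(\pi,\tau)$.
\end{lem}

\begin{proof}
Take an additive character of level $0$ and the self-dual measure. Then $\epsilon(\sg\otimes\tau)=\pm q^{a(\sg\otimes\tau)}$ is rational. Applying $\gamma$ gives $\epsilon(\sg\otimes\tau^\gamma)$, with the additive character scaled by a unit. The unit has no effect, because the determinant is unramified.
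\end{proof}

\begin{lem}\label{l:sign}
Let $E$ be $\bQ$ or an $\ell$-adic field as above. Let $u$ be a multiplicative function from the self-dual representations of a finite group to $\{\pm1\}$. Suppose that $u$ is invariant under $\Aut(\bC/E)$, and is trivial on symplectic representations and on irreducible orthogonal $\rho$ with $m_E(\rho)=2$. Then $u=(-1)^{\pair{R,\cdot}}$ with $R$ realizable over $E$.
\end{lem}

\begin{proof}
Let $R$ be the sum of the irreducible orthogonal $\rho$ with $u(\rho)=-1$. By the Brauer--Speiser theorem a self-dual irreducible representation has Schur index at most $2$. So $R$ is realizable over $E$. The two functions agree on irreducible orthogonal and on symplectic representations, hence everywhere.
\end{proof}

\subsection{Case of a representation of the Weil group}

An irreducible orthogonal Artin representation $\rho$, with image $H$, will be called {\it basic} if $H$ is an extension of a $2$-group by a cyclic normal subgroup of odd order, and all abelian normal subgroups of $H$ are cyclic. In this subsection $L$ denotes the local field with $H=\Gal(L/K)$, and $I\subset H$ is the inertia group. The next three results are proved in Appendix \ref{ap:a}.

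\begin{lem}\label{l:red}
Let $\rho$ be irreducible and orthogonal but not basic, and let $U$ be a sum of Galois conjugates of $\rho$. Then an odd multiple of $U$ is an integral combination of representations $\Ind_{H_1}^H(U^{N_1})$, where $H_1$ is a proper subgroup of $H$ and $N_1$ is normal in $H_1$.
\end{lem}

\begin{prop}\label{p:str}
Let $\rho$ be basic and let $R$ be the sum of its distinct Galois conjugates. Then $\rho=\Ind_Z^H\phi$, where $\phi$ is a faithful character of a cyclic normal subgroup $Z$, and $\Ga=H/Z$ is a $2$-group acting faithfully on $Z$. If $Z$ has a complement in $H$, then $R$ is a virtual permutation representation.

Otherwise write $Z=Z_p\times Z'$, where $Z_p$ is the Sylow $p$-subgroup, and put $n'=|Z'|$, $f=|H/I|$. Then:
\begin{enumerate}[\rm(i)]
\item $Z\subsetneq I$, and some involution $s\in H\setminus I$ inverts $Z$;
\item $I$ centralizes $Z'$, $n'\ge3$, and $q^{f/2}\equiv-1\pmod{n'}$.
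\end{enumerate}
\end{prop}

In the second case we call $\rho$ {\it exceptional}. Put $n=|Z|$, $K''=L^Z$ and $K'=L^{\langle Z,s\rangle}$. By (i), Lemma \ref{l:dih} applies to $K''/K'$ and to every power of $\phi$. We regard $\Ga$ as a subgroup of $(\bZ/n\bZ)^\times$, with quotient $J$, and put
$$
\rho_j=\Ind_{K''/K}\phi^j,\qquad\tilde\rho_j=\Ind_{K''/K}(\phi^j\eta_{K''}),\qquad\tilde R=\bigoplus_{j\in J}\tilde\rho_j.
$$
Thus $R=\bigoplus_{j\in J}\rho_j$. The $\tilde\rho_j$ with $j\in J$ are irreducible and distinct.

\begin{prop}\label{p:par}
Let $\rho$ be exceptional. Let $E$ be an $\ell$-adic field containing its character values, and suppose that $m_E(\rho)=2$. Then for every odd integer $j$ the representation $\rho_j$ is even over $E$, and $\pair{\pi(V),\tilde\rho_j}$ is even for every polarized $E$-representation $V$.
\end{prop}

A {\it test curve of size $h$} is a curve $X$ of genus at most $h$, with a rational point, over an extension $K_1/K$ of degree at most $h$. We put $\pi_K(X)=\Ind_{K_1/K}\pi(X)$. The following is proved in Appendix \ref{ap:b}.

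\begin{prop}\label{p:cur}
Let $\rho$ be exceptional. If $p=2$, assume that $m_\bQ(\rho)=1$.
\begin{enumerate}[\rm(i)]
\item $\tilde R$ is an integral combination of representations $\pi_K(X)$, where the $X$ are test curves of size $|H|$ with potential good reduction.
\item There is such a curve $X$, over a totally ramified extension of degree at most $|H|/2$, with
$$
\pi_K(X)|_{I_K}\cong\bigoplus_\psi\Ind_Z^I(\psi\chi).
$$
Here $\chi$ is a character of $Z'$, and $\psi$ runs over representatives of the $I$-orbits of faithful characters of $Z_p$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:weil}
If $V$ is a polarized $E$-representation and $\tau$ is even over $E$, then $w(\pi(V),\tau)=1$.
\end{prop}

\begin{proof}
We use induction on the order of the image of $\tau$, for all $K$, $E$ and $V$ at once. By Lemmas \ref{l:gal} and \ref{l:sign} we may assume that $\tau=\rho$ is irreducible and orthogonal with $m_E(\rho)=2$. Adjoining the character values to $E$ does not change the Schur index, so we assume that they lie in $E$.

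The representations $\rho^{N_1}$ in Lemma \ref{l:red} are even over $E$, since $\pair{U,\rho^{N_1}}=\pair{U^{N_1},\rho}$ for any representation $U$ of $H_1$. So we may assume that $\rho$ is basic. It is then exceptional, because $R$ is not realizable over $\bQ$.

If $p$ is odd, Proposition \ref{p:cur}(i) gives a test curve $X$ with $\pair{\pi_K(X),\tilde\rho_1}$ odd. This contradicts Proposition \ref{p:par}, applied to the representation induced from $H^1(X_{\overline K},E)$. Hence $p=2$.

Choose an odd $j$ with $j\equiv1\pmod{|Z_2|}$ and $j\equiv0\pmod{n'}$. Then $\phi^j/\phi$ is tame, so Lemma \ref{l:dih}(i) and Proposition \ref{p:par} give
$$
w(\pi,\rho)\,w(\pi,\rho_j)=(-1)^{\pair{\pi,\tilde\rho_1}+\pair{\pi,\tilde\rho_j}}=1.
$$
Finally, $\rho_j$ is even over $E$ and factors through $H/Z'$. So $w(\pi,\rho_j)=1$ by induction.
\end{proof}

\subsection{General case}

\begin{prop}\label{p:gen}
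Let $V$ be a polarized $E$-representation. If $\tau$ is even over $E$, or symplectic, then $W(\sg'\otimes\tau)=1$.
\end{prop}

\begin{proof}
Write $\sg'=\bigoplus_n\chi_n\otimes\om^{-n/2}\otimes\spin(n)$. As $\sg'\otimes\om^{1/2}$ is symplectic, $\chi_n$ is symplectic for odd $n$ and orthogonal for even $n$. Let $\tau$ be self-dual. Up to a positive factor, the contribution of $N$ to $\epsilon(\sg'\otimes\tau)$ is
$$
\prod_n\det\big(-\Phi\mid(\chi_n\otimes\tau)^{I_K}\big)^{n-1}.
$$
Eigenvalues other than $\pm1$ occur in inverse pairs. Therefore
\begin{equation}\label{eq:full}
W(\sg'\otimes\tau)=w(\pi,\tau)\cdot\det\tau(-1)^{\dim\pi/2}\cdot\prod_{n\text{ even}}(-1)^{\pair{\chi_n,\tau}}.
\end{equation}
Every factor is $1$ if $\tau$ is symplectic.

Suppose that $\tau$ is even over $E$. The first factor is $1$ by Proposition \ref{p:weil}. Pairing $\tau$ with the quadratic characters of cyclic subgroups shows that $\det\tau=1$. For even $n$, the integer $\pair{\chi_n,\tau}$ is even by Corollary \ref{c:mon} of Appendix \ref{ap:a}.
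\end{proof}

\begin{cor}\label{c:ab}
Let $A$ be an abelian variety over $K$ and $D$ a finite quotient of $\Gal(\overline K/K)$. There is a representation $R$ of $D$, realizable over $\bQ$, such that $W(A,\tau)=(-1)^{\pair{R,\tau}}$ for all self-dual representations $\tau$ of $D$.
\end{cor}

\begin{proof}
The class of $\sg'(A)$ is invariant under $\Aut(\bC)$. So is the function $W(A,\cdot)$, by \eqref{eq:full} and Lemma \ref{l:gal}. Let $\rho$ be irreducible and orthogonal with $m_\bQ(\rho)=2$. By the Hasse principle for Brauer groups, $m_{\bQ_\ell}(\rho)=2$ for some $(\ell,\imath)$. Proposition \ref{p:gen} then gives $W(A,\rho)=1$, and Lemma \ref{l:sign} applies.
\end{proof}

\subsection{Signs attained by curves}

\begin{prop}\label{p:det}
Let $\tau$ be a self-dual Artin representation of $K$ of even dimension and trivial determinant. Suppose that $W(X,\tau|_{K_1})=1$ for every test curve $X/K_1$ of size $h$. Then $\pair{R,\tau}$ is even for every Artin representation $R$ which is realizable over $\bQ$ and has image of order at most $h$.
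\end{prop}

\begin{proof}
Irreducible symplectic constituents of $\tau$ affect neither the hypothesis nor the conclusion, so let $\tau$ be orthogonal. We use induction on $h$, for all $K$. Let $R$ be irreducible over $\bQ$, with image $H$. If its complex constituents are not self-dual, or have Schur index $2$, there is nothing to prove. So let $R$ be the sum of the conjugates of an orthogonal $\rho$ with $m_\bQ(\rho)=1$. The hypothesis holds over the fixed field of a subgroup $H_1$, with $h$ replaced by $|H_1|$. By Lemma \ref{l:red} we may therefore assume that $\rho$ is basic.

For a Tate curve over $K_1$, formula \eqref{eq:full} gives the sign $(-1)^{\pair{\Ind_{K_1/K}1,\tau}}$. So permutation representations of $H$ pair evenly with $\tau$, and we may assume that $\rho$ is exceptional. By Proposition \ref{p:cur}(i) and \eqref{eq:ind} we have $W(\tilde R\otimes\tau)=1$. By Lemma \ref{l:dih}(ii) and \eqref{eq:ind} this means that
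$$
\pair{R,\tau}\equiv\Sigma:=\sum_{j\in J}\Sw_{K''}(\tau\otimes\phi^j)\pmod2.
$$
Each term depends only on $\phi^j|_{Z_p}$ and is unchanged by $H$-conjugation. The group $I/Z$ acts freely on the faithful characters of $Z_p$. Hence
$$
\Sigma=\frac{|(\bZ/n'\bZ)^\times|}{f}\,\Sigma_0,\qquad\Sigma_0=\sum_\psi\Sw_{K''}(\tau\otimes\psi),
$$
with $\psi$ as in Proposition \ref{p:cur}(ii). The fraction is an integer, since $q$ has order $f$ modulo $n'$.

Let $X/K_1$ be the curve in Proposition \ref{p:cur}(ii), and put $U=\pi_K(X)\otimes\tau$. By the formula for the conductor of an induced representation, $\Sw(U)\equiv\Sigma_0\pmod{\dim\tau}$. Both $U$ and $U^{I_K}$ are symplectic, so $\Sw(U)\equiv a(U)\pmod2$. Finally, $(-1)^{a(U)}=W(U)W(U\otimes\eta_K)$ is the twisted root number of $X$ over the unramified quadratic extension of $K_1$, which is $1$ by hypothesis. So $\Sigma_0$ and $\Sigma$ are even.
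\end{proof}

Given $g$, write $g=(d-1)(d-2)/2-\delta$ with $0\le\delta<d-2$. Let $S$ be the blow-up of $\bP^2_\bQ$ at $\delta$ points of the affine grid $\{1,\dots,\lceil\sqrt d\rceil\}^2$. Let $\mathsf H$ be the class of a line and $\mathsf E$ the sum of the exceptional curves. Put
$$
\Lambda_g=|d\mathsf H-2\mathsf E|.
$$
This is a projective space over $\bQ$. In Appendix \ref{ap:c} we deduce the following from Proposition \ref{p:det}.

\begin{prop}\label{p:all}
Let $D$ be a finite quotient of $\Gal(\overline K/K)$, and let $g$ exceed a bound depending only on $|D|$. Then the smooth members of $\Lambda_g$ are curves of genus $g$, and every element of $\cR(D)$ equals $W(X,\cdot)$ for a smooth member $X\in\Lambda_g(K)$.
\end{prop}

\section{Proof of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{s:global}

We return to the notation of the introduction.

\begin{proof}[Proof of Theorem \ref{th:3} and Corollary \ref{c:var}]
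A Tate twist makes $V_v$ polarized and does not change root numbers. So the theorem follows from Proposition \ref{p:gen}.

In the corollary, either $\tau$ is symplectic and $(\ell,\imath)$ is arbitrary, or we choose $(\ell,\imath)$ with $m_{\bQ_\ell}(\tau)=2$. The space $H^i(Y_{\overline F},\bQ_\ell)$ is de Rham above $\ell$. It has the required pairing by Poincar\'e duality and the hard Lefschetz theorem. This settles the finite places. At an infinite place the representation $\sg_v$ comes from a Hodge structure of odd weight. Hence $\sg_v\otimes\tau_v\cong\sg_v^{\oplus\dim\tau}$ and $W(\sg_v)=\pm1$, and $\dim\tau$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
At infinite places
\begin{equation}\label{eq:inf}
W(A_v,\tau_v)=(-1)^{\dim A\dim\tau}
\end{equation}
(\cite{s2}, Lemma 2.1). Together with Corollary \ref{c:ab}, this shows that the family lies in $\prod_v\cR(G_v)$. The factors of this product are trivial except at the finite places ramified in $L$. At each of these, Proposition \ref{p:all} gives a member of $\Lambda_g(F_v)$ with any prescribed function in $\cR(G_v)$. The function is locally constant on the smooth members (Lemma \ref{l:fam}). Weak approximation on the projective space $\Lambda_g$ finishes the proof.
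\end{proof}

\begin{lem}\label{l:dimdet}
Let $g\ge1$. If $\tau$ is self-dual and $\tau\notin\cT(G)$, then $W(X,\tau)=-1$ for some curve $X$ of genus $g$ over $F$.
\end{lem}

\begin{proof}
Put $h(x)=\prod_{i=1}^{2g}(x-i)$. For $t\in\mathcal O_F$ with $h(t)\ne0$ let $X_t$ be the curve $y^2=(x-t)h(x)$. Let $\mathcal S$ consist of the infinite places, those ramified in $L$, and those dividing $(2g)!$. For $v\notin\mathcal S$ the conductor exponent $a_v$ of $X_t$ is $1$ if $v\mid h(t)$, and $0$ otherwise. Moreover,
\begin{equation}\label{eq:unr}
W(X_{t,v},\tau_v)=W(X_{t,v})^{\dim\tau}\det\tau(\Phi_v)^{a_v}.
\end{equation}

Suppose that $\dim\tau$ is odd. Choose $v_0\notin\mathcal S$ and $t$ with $v_0\mid t-1$. Choose a quadratic character $\chi$ which is unramified and nontrivial at $v_0$, and trivial at $\mathcal S$ and at the other bad places of $X_t$. Twisting $X_t$ by $\chi$ changes the sign at $v_0$, where the conductor exponent of the twist by $\tau$ is $\dim\tau$. At any other place it multiplies the sign by $\chi_v(-1)^{g\dim\tau}$. These factors have product $1$. So $X_t$ and its twist have opposite root numbers.

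Suppose that $\dim\tau$ is even and $\det\tau\ne1$. Choose $v_0\notin\mathcal S$ with $\det\tau(\Phi_{v_0})=-1$. The squarefree sieve for products of linear polynomials gives $t_1,t_2\in\mathcal O_F$ such that:
\begin{itemize}
\item $t_j$ is close to $0$ at the finite places of $\mathcal S$, and exceeds $2g$ at the real places;
\item $v_0(t_j-1)=j$, and $v(h(t_j))\le1$ for all other $v\notin\mathcal S$.
\end{itemize}
There is no local obstruction, as $h(0)$ is a unit outside $\mathcal S$. By Lemma \ref{l:fam} and \eqref{eq:inf}, the two curves have the same signs at $\mathcal S$. By Artin reciprocity, $\prod_{v\notin\mathcal S}\det\tau(\Phi_v)^{v(h(t_j))}$ does not depend on $j$. We have $a_v=v(h(t_j))$ except for $v=v_0$ and $j=2$. So \eqref{eq:unr} gives $W(X_{t_2},\tau)=-W(X_{t_1},\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
If (c) holds, pairing with the regular representation shows that $\dim\tau$ is even. Then (b) follows from \eqref{eq:inf} and Corollary \ref{c:ab}. Clearly (b) implies (a).

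Assume (a). By Lemma \ref{l:dimdet}, $\tau\in\cT(G)$. If some $\tau_v$ is not even over $\bQ$, then some element of $\cR(G_v)$ takes the value $-1$ at $\tau_v$. Prescribe this element at $v$ and the trivial element elsewhere. Theorem \ref{th:2} gives a curve of genus $g$ with $W(X,\tau)=-1$, a contradiction.
\end{proof}

\begin{rem}\label{r:1}
Let $G=Z\rtimes\{\pm1\}^m$ be a product of dihedral groups of orders $2r_1,\dots,2r_m$, for distinct odd primes $r_i$. Let $\tau$ be induced from a faithful character of $Z$. It has Schur index $1$. Up to conjugacy, a subgroup of $G$ is $C\rtimes P$ with $C\subset Z$ and $P\subset\{\pm1\}^m$. On this subgroup $\tau$ is a sum of $2^m/|P|$ Galois conjugate representations, and $\dim\tau^P=2^m/|P|$. So (c) holds if and only if no $G_v$ maps onto $\{\pm1\}^m$. This is automatic if $F=\bQ$ and $m\ge4$. For elliptic curves and four dihedral factors the phenomenon was observed in \cite{r1}.
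\end{rem}

\begin{rem}\label{r:2}
Given $g$, choose distinct primes $r_1,r_2>2g+1$ and a prime $p\equiv-1\pmod{4r_1r_2}$. Let $\phi_1,\phi_2$ be ring class characters of $\bQ(\sqrt{-1})$ of conductor $p$ and orders $r_1,r_2$. Put $\tau=\Ind\phi_1\oplus\Ind\phi_2$. Its image $G$ is dihedral, $\tau\in\cT(G)$, and $G_p=G$. So (c) fails at $p$. All other decomposition groups are cyclic.

For a curve $X$ of genus $g$ over $\bQ$, elements of inertia at $p$ have rational characteristic polynomials of degree $2g$. They therefore have no eigenvalue of order $r_1$ or $r_2$. As $\phi_1$ and $\phi_2$ are tame, Lemma \ref{l:dih}(i) and \eqref{eq:full} give $W(X_p,\tau_p)=1$. Thus (a) holds in genus $g$.
\end{rem}

\appendix

\section{}\label{ap:a}

\begin{proof}[Proof of Lemma \ref{l:red}]
By Solomon's theorem (\cite{is}, Thm.~8.10), an odd multiple of $1_H$ is an integral combination of representations $\Ind_{H_1}^H1$, where each $H_1$ is an extension of a $2$-group by a cyclic normal subgroup of odd order. If $H$ is not of this form, tensor this relation with $U$.

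Otherwise $H$ has a noncyclic abelian normal subgroup $B$. Let $N_1$ be the kernel of a character of $B$ occurring in $\rho$, and let $H_1$ be its normalizer. Since $N_1\ne1$ and $\rho$ is faithful and irreducible, $H_1\ne H$. The kernels of the characters of $B$ occurring in $U$ are the conjugates of $N_1$. Grouping the eigenspaces by their kernels gives $U=\Ind_{H_1}^H(U^{N_1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:str}]
Let $Z$ be a maximal abelian normal subgroup containing the given cyclic subgroup of odd order. It is cyclic, say of order $n$. It is its own centralizer. Indeed, otherwise $C_H(Z)/Z$ would contain a central involution of the $2$-group $H/Z$, and $Z$ would not be maximal. A character $\phi$ of $Z$ occurring in $\rho$ is faithful, so its stabilizer is $Z$ and $\rho=\Ind_Z^H\phi$. If $H=Z\rtimes\Ga$, then
$$
R=\sum_{d\mid n}\mu(d)\Ind_{Z[d]\rtimes\Ga}^H1,
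$$
where $\mu$ is the M\"obius function and $Z[d]$ is the subgroup of order $d$.

Suppose that there is no complement. A $2$-group whose abelian normal subgroups are cyclic is cyclic, dihedral, semidihedral or generalized quaternion (\cite{go}, Thm.~5.4.10). Of these, only the dihedral groups and the groups of order at most $2$ have faithful irreducible orthogonal representations, and in them $Z$ has a complement. So $H$ is not a $2$-group, and $n\ge3$.

As $\rho$ is self-dual, some $s\in H$ inverts $Z$. Then $\phi(s^2)=\pm1$, and the value $-1$ would make $\rho$ symplectic. So all elements of $sZ$ are involutions. If $\Ga$ were cyclic, generated by the image of $x$, we would have $x^{|\Ga|/2}\in sZ$, and $x$ would generate a complement. So $\Ga$ is not cyclic. For odd $p$ this forces $n'\ge3$. For $p=2$ we have $n'\ge3$ because $H$ is not a $2$-group.

The group $Z'$ embeds in the quotient of $H$ by wild inertia, where the image of $I$ is cyclic. Also $Z'^2=[s,Z']\subset I$. Suppose that some $s'\in sZ$ lies in $I$. Then $s'$ both centralizes and inverts $Z'^2$, so $n'=4$. Now $s'$ and the generator of $Z'^2$ give two involutions in the cyclic image of $I$. They are distinct, as only one of them centralizes $Z'$. This is impossible.

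Hence all of $sZ$ maps to the involution of the cyclic group $H/I$, and so $Z\subset I$. The inclusion is strict because $\Ga$ is not cyclic. Finally, $Z'$ embeds in tame inertia, on which $I$ acts trivially and arithmetic Frobenius acts as the $q$-th power. This gives (ii).
\end{proof}

Let $E$ be an $\ell$-adic field. We say that a semisimple complex representation $U$ {\it has class} $\beta\in\operatorname{Br}(E)$ if $U^{\oplus d}\cong M\otimes_E\bC$, where $M$ is a representation over $E$ with a commuting action of a central simple algebra of degree $d$ and class $\beta$. A representation of class $0$ is realizable over $E$. If $U_1,U_2$ have classes $\beta_1,\beta_2$, then
\begin{equation}\label{eq:index}
\operatorname{index}(\beta_1-\beta_2)\ \text{ divides }\ \pair{U_1,U_2}.
\end{equation}
Indeed, the equivariant maps $M_2\to M_1$ form a module of dimension $d_1d_2\pair{U_1,U_2}$ over an algebra of degree $d_1d_2$ and class $\beta_1-\beta_2$.

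\begin{lem}\label{l:class}
Let $V$ be a polarized $E$-representation, $L/K$ a finite Galois extension with residue field of order $p^m$, and $c\in\bQ^\times$. Let $U_0$ be $\sg$ or one of its subquotients
\begin{equation}\label{eq:subq}
(\ker N\cap\operatorname{im}N^{n-1})/(\ker N\cap\operatorname{im}N^n)\cong\chi_n\otimes\om^{n/2-1}.
\end{equation}
Let $U\subset U_0$ be the part on which $I_L$ acts trivially and $\Phi_L$ acts as $c$. If $\ell\ne p$, then $U$ has class $0$. If $\ell=p$, it has the class of invariant $[E:\bQ_p]\,v_p(c)/m$.
\end{lem}

\begin{proof}
For $\ell\ne p$ all the constructions can be made over $E$. Let $\ell=p$, and let $L_0$ be the maximal subfield of $L$ unramified over $\bQ_p$. The $L_0\otimes_{\bQ_p}E$-module $\mathbf D=(B_{\rm st}\otimes V)^{\Gal(\overline K/L)}$ carries $\varphi$, $N$, and Fontaine's linearized action of $\cW_K$ \cite{fo}. This action commutes with $L_0$ and $\varphi$, and $\Phi_L$ acts as $\varphi^m$. Moreover, $\mathbf D\otimes_E\bC$ is the sum of $m$ copies of the $I_L$-invariants of the Weil--Deligne representation of $V$.

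In $\mathbf D$, or in its subquotient \eqref{eq:subq}, put $u=\varphi^m-c$ and $M=\bigoplus_i\ker u^{i+1}/\ker u^i$. A subgroup of finite index of $\cW_K$ acts on $M$ by scalars, so $M$ is semisimple and $M\otimes_E\bC\cong U^{\oplus m}$. The cyclic algebra $L_0[\varphi]/(\varphi^m-c)$ acts on $M$, commuting with $E$ and $\cW_K$. It has degree $m$ and invariant $v_p(c)/m$ over $\bQ_p$.
\end{proof}

\begin{cor}\label{c:mon}
If $n$ is even and $\tau$ is even over $E$, then $\pair{\chi_n,\tau}$ is even.
\end{cor}

\begin{proof}
Let $\tau$ factor through $\Gal(L/K)$ and take $c=p^{m(1-n/2)}$. The lemma shows that $\chi_n^{\cW_L}\otimes\om^{n/2-1}$ has class $0$. So the representation $\chi_n^{\cW_L}$ of $\Gal(L/K)$ is realizable over $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:par}]
The character field of $\rho$ is $E_0=\bQ(\mu_n)^\Ga\subset E$. The group $\cW_K/I_L$ is an extension of $\Ga$ by $Z\times\langle\Phi_L\rangle$, and $\Phi_L$ is central. For $c\in\bQ^\times$ let $\xi_{j,c}$ be the character of this subgroup which is $\phi^j$ on $Z$ and sends $\Phi_L$ to $c$. It is a $\Ga$-equivariant map to $\bQ(\mu_n)^\times$. Applying it to the extension class gives a crossed product $\cA_{j,c}$ over $E_0$, with a homomorphism $\cW_K\to\cA_{j,c}^\times$. Over $\bC$ this homomorphism is $\Ind_{K''/K}\xi_{j,c}$.

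The algebra $\cA=\cA_{1,1}$ is the simple component of $\bQ[H]$ attached to $\rho$. By hypothesis its class $\alpha$ over $E$ has order $2$. Let $r$ be a divisor of $n'$ which is an odd prime or $4$. By Proposition \ref{p:str}(ii), $H/I$ maps isomorphically onto $\langle q\rangle\subset(\bZ/r\bZ)^\times$. Put $E_1=\bQ(\mu_r)^{\langle q\rangle}\subset E_0$. The two components of the extension class come from $H$ and from $\bZ\to\bZ/f\bZ$. Therefore
$$
[\cA_{j,c}\otimes_{E_0}E]=j\alpha+[(\bQ(\mu_r)/E_1,\Phi,c)\otimes_{E_1}E].
$$
Taking $c=1$ and $j$ odd, we see that $\rho_j$ has class $\alpha$. It is even over $E$ by \eqref{eq:index}.

Now take $c=-q^{f/2}$, so that $\Ind\xi_{j,c}=\tilde\rho_j\otimes\om^{-1/2}$. The cyclic algebra above is split at the finite places prime to $pr$. It is split at the place dividing $r$, where $c\equiv1\pmod r$ is a norm. At a place above $p$, the extension $\bQ(\mu_r)/E_1$ is unramified of local degree $f$, so the invariant is $k/2$. The local degree of $E_1$ at this place is the greatest common divisor of $k$ and the order of $p$ modulo $r$. That order is even, so the local degree has the parity of $k$.

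Thus the class $\beta$ of the cyclic algebra over $E$ is $0$ if $\ell\ne p$, and has invariant $[E:\bQ_p]/2$ if $\ell=p$. By Lemma \ref{l:class}, with $m=kf$, the part $U$ of $\sg$ belonging to $c$ has the same class $\beta$. On the other hand, $\tilde\rho_j\otimes\om^{-1/2}$ has class $\alpha+\beta$. By \eqref{eq:index}, $\pair{\pi,\tilde\rho_j}=\pair{U,\tilde\rho_j\otimes\om^{-1/2}}$ is even.
\end{proof}

\section{}\label{ap:b}

Here we prove Proposition \ref{p:cur}. It is enough to control the action of inertia, for the following reason.

\begin{lem}\label{l:rec}
Let $\pi$ be a symplectic representation of $\cW_K$ whose restriction to $I_{K''}$ is the sum of the faithful characters of $Z$, each taken once. Then $\pi\cong\tilde R$.
\end{lem}

\begin{proof}
By Lemma \ref{l:dih}(iii), $\pair{\pi,\tilde\rho_j}$ is odd for each $j\in J$. The dimensions of $\pi$ and $\tilde R$ agree.
\end{proof}

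\begin{proof}[Proof of Proposition \ref{p:cur} for odd $p$]
The nontrivial $2$-group $I/Z$, of order $e$ say, acts faithfully on $Z_p$. So $Z_p\ne1$. By the Schur--Zassenhaus theorem, $n'$ is even and $H=Z_p\rtimes T$ with $Z'\subset T$. Let $C=\langle z\rangle\subset Z_p$ have order $p$, and put $K_1=L^{CT}$. The extensions $K_1/K$ and $L^T/K_1$ are totally ramified, the latter of degree $p$. Let $\theta$ be a uniformizer of $L^T$ and $h$ its minimal polynomial over $K_1$. For $c\in K_1^\times$ and $d\mid n'$ consider the curve
$$
X_d:\quad y^d=c\,h(x).
$$
It has a rational point at infinity and genus $(p-1)(d-1)/2$.

Put $\delta=z\theta-\theta$. Modulo the maximal ideal we have $z\delta/\delta\equiv1$, and hence $(z^i\theta-\theta)/\delta\equiv i$. Choose $b$ with $b^{n'}=c\delta^p$. The substitution $x=\theta+\delta x_1$, $y=by_1$ shows that $X_{n'}$ has potential good reduction, with special fibre
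$$
y_1^{n'}=x_1^p-x_1.
$$
The group $\bF_p\times\mu_{n'}$ acts on this fibre. Its $H^1$ is the sum of the characters which are nontrivial on both factors, each taken once (\cite{ka}, \S2). Put $M=L^{CZ'}$. An element $\gamma\in I_M$ acts on reductions of points by
$$
(x_1,y_1)\longmapsto\Big(x_1+\frac{\gamma\theta-\theta}{\delta},\ \frac{\gamma b}{b}\,y_1\Big).
$$

Let $v$ be the normalized valuation of $M$. Then $u=pv(\delta)$ is the normalized valuation of $\delta$ in $L^{Z'}$. Some $t\in T\cap I$ inverts $C$. It acts on $L^{Z'}$ as an involution in the inertia group, and $t\delta/\delta=-z^{-1}\delta/\delta\equiv-1$. So $u$ is odd. Since $v(c)$ can be any multiple of $e$, we can choose $c$ so that $n'v(b)=v(c)+u$ is prime to $n'$. The reduction of $\gamma b/b$ is then a tame character of $I_M$ of order $n'$, that is, a faithful character of $Z'$. Thus $I_M$ acts through an isomorphism $C\times Z'\cong\bF_p\times\mu_{n'}$.

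The part of $\pi(X_{n'})$ on which $Z'$ acts by faithful characters is symplectic, and equals $\sum_{d\mid n'}\mu(n'/d)\pi(X_d)$. On $I_M$ it is the sum of the faithful characters of $C\times Z'$. By Mackey's formula, its induction to $K$ satisfies the hypothesis of Lemma \ref{l:rec}. This proves (i). The curve $X_2$ satisfies (ii), with $\chi$ of order $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cur} for $p=2$]
Write $I=P\times Z'$, where $P$ is wild inertia, and $|Z_2|=2^a$. The nontrivial group $P/Z_2$ acts faithfully on $Z_2$, so $a\ge2$. Let $i\in Z_2$ have order $4$.

Suppose that a nontrivial element of $P/Z_2$ fixes $i$. Then $a\ge3$, and $P/Z_2$ contains the automorphism $1+2^{a-1}$. Together with $Z_2$, a lift of it generates a modular $2$-group which is normal in $H$. The elements of order at most $2$ in this group form a Klein four-group (\cite{go}, \S5.4), contrary to $\rho$ being basic. Hence $P=\langle Z_2,t\rangle$ is dihedral, semidihedral or generalized quaternion, with $t$ inverting $i$. We take $t^2=1$ in the first two cases.

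Let $x\in H$ be a Frobenius element commuting with $i$, and write $xtx^{-1}=zt$ with $z\in Z_2$. Multiplying $x$ by elements of $Z_2$ multiplies $z$ by arbitrary squares. So we may assume that $z$ is $1$ or a generator of $Z_2$. We claim that
\begin{equation}\label{eq:claim}
z\ne1\quad\Longleftrightarrow\quad P\cong Q_8\text{ and $k$ is odd}.
\end{equation}
If $P$ is semidihedral, then $(zt)^2=1$ forces $z=1$.

Otherwise $t$ inverts $Z_2$. We compute in the algebra $\cA$ of Appendix \ref{ap:a}, identifying $Z$ with $\mu_n$. It is split, because $m_\bQ(\rho)=1$. The elements $i,t$ generate the quaternion algebra $\cA_1=(-1,t^2)$ over $E_0$. Put $y=1$ if $z=1$, and $y=1+z^{-1}$ otherwise. Then $yx$ commutes with $i$ and $t$. So $\cA=\cA_1\otimes\cA_2$, where $\cA_2$ is the cyclic algebra
$$
\cA_2=\big(E_0(\mu_{n'})/E_0,\ x,\ (yx)^f\big).
$$
The decomposition group of $2$ in $(\bZ/n\bZ)^\times$ is $(\bZ/2^a\bZ)^\times\times\langle2\rangle$, which contains $\Ga$. Hence, at a place above $2$, the extension $E_0(\mu_{n'})/E_0$ is unramified of local degree $f$, and $\bQ(\mu_n)/E_0$ has ramification index $2$. If $z\ne1$, then $y$ is a uniformizer of $\bQ(\mu_n)$. So $(yx)^f$ has valuation $f/2$ in $E_0$, and $\cA_2$ has invariant $1/2$. If $z=1$, the invariant is $0$.

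The local degree of $E_0$ is $2^{a-2}[\langle2\rangle:\langle q\rangle]$, with subgroups taken modulo $n'$. It is odd exactly when $a=2$ and $k$ is odd. So $\cA_1$ has invariant $1/2$ exactly when $P\cong Q_8$ and $k$ is odd. This proves \eqref{eq:claim}.

If $t^2=1$, then $x$ commutes with $t$ by \eqref{eq:claim}. The element $x^{f/2}t$ lies in $sZ$, so it is an involution and $x^f=1$. Then $\langle x,t\rangle$ is a complement to $Z$, which is excluded. Thus $Q=\langle i,t\rangle$ is isomorphic to $Q_8$. If $k$ is even, $x$ centralizes $Q$. If $k$ is odd, we can arrange that $xtx^{-1}=i^{\pm1}t$: this is \eqref{eq:claim} when $a=2$, and when $a\ge3$ we multiply $x$ by an element of $Z_2$ of order $8$.

The preimage of $Q\times Z'$ in $I_K$ and a Frobenius element lifting $x$ generate the Weil group of a totally ramified extension $K_1/K$ of degree $2^{a-2}$. Embed $Q$ in $\operatorname{SL}_2(\bF_3)$. Under $\Aut(Q)\cong\operatorname{PGL}_2(\bF_3)\cong S_4$, automorphisms of order $4$ have determinant $-1$. So the map $I_{K_1}\to Q$ extends to a homomorphism
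$$
\Gal(\overline K/K_1)\longrightarrow\operatorname{GL}_2(\bF_3)
$$
whose determinant is unramified and sends Frobenius to $(-1)^k\equiv q\pmod3$. This determinant is the cyclotomic character.

The corresponding twist of the modular curve $X(3)$ has genus $0$ and carries the Hodge bundle, which has degree $1$. So it is a projective line, and our homomorphism is the action on the $3$-torsion of an elliptic curve $X$ over $K_1$. As $Q$ lies in no Borel subgroup, $X$ has potential good reduction. Inertia has the same kernel on the Tate module as on the $3$-torsion (\cite{st}, \S2). So $\pi(X)|_{I_{K_1}}$ is the irreducible two-dimensional representation of $Q$. Its induction to $P$, restricted to $Z_2$, is the sum of the faithful characters of $Z_2$. This proves (ii), with $\chi=1$.

Let $\varpi$ be a uniformizer of $K_1$, and put
$$
U=\sum_{d\mid n'}\mu(n'/d)\Ind_{K_1(\varpi^{1/d})/K_1}1.
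$$
This is an orthogonal representation, and on inertia it is the sum of the faithful characters of $Z'$. By Lemma \ref{l:rec}, $\Ind_{K_1/K}(\pi(X)\otimes U)\cong\tilde R$. So (i) holds with the base changes of $X$ to the fields $K_1(\varpi^{1/d})$.
\end{proof}

\section{}\label{ap:c}

Part (i) of the next lemma is a special case of a theorem of M.~Kisin \cite{ki}.

\begin{lem}\label{l:fam}
Let $\mathcal X\to B$ be a flat projective family of geometrically connected nodal curves of genus $g$ over a $K$-variety.
\begin{enumerate}[\rm(i)]
\item The class of $\sg'(\mathcal X_b)$ is locally constant on the set of $b\in B(K)$ with smooth fibre.
\item Let $B$ be an open neighbourhood of $0$ in the affine line, and let the generic fibre be smooth. Let $\tilde Y$ and $\Delta$ be the normalization and the geometric dual graph of $Y=\mathcal X_0$. Then some $b\in B(K)$ has a smooth fibre with
$$
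\sg'(\mathcal X_b)\cong\sg'(\tilde Y)\oplus\big(H^1(\Delta,\bC)\otimes\om^{-1}\otimes\spin(2)\big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
By considering weights, a representation of the form \eqref{eq:ab} is determined by $\sg$. In dimension $2g$, the representation $\sg$ is determined by its traces on $\Phi^jI_K$ for $0\le j<4g$. Indeed, the difference of two such traces satisfies a linear recurrence of order $4g$ in $j$. For the representations in question these traces are integers, independent of $\ell$ (\cite{sga}, IX, 4.3), and of absolute value at most $2gq^{4g}$. So it is enough to compare them modulo a prime $\ell>4gq^{4g}$.

Over the smooth locus the groups $H^1(\mathcal X_{\bar b},\bF_\ell)$ form a finite \'etale group scheme. Krasner's lemma gives (i).

For (ii), let $t$ be the coordinate on $B$. By the Picard--Lefschetz formula (\cite{sga}, IX), the geometric monodromy at $0$ has order dividing $\ell$. Also, the Galois module over $K((t))$ has a filtration with quotients $H^1(\Delta,\bF_\ell)$, $H^1(\tilde Y_{\overline K},\bF_\ell)$ and $H_1(\Delta,\bF_\ell)(-1)$. After the base change $t=u^\ell$ the group scheme therefore extends as a finite \'etale scheme over $u=0$, with these same quotients there. Now take $u\ne0$ small and apply Krasner's lemma.
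\end{proof}

\begin{proof}[Proof of Proposition \ref{p:all}]
Put $m=\lceil\sqrt d\rceil$. The ideal sheaf of the blown-up points is generated by $\prod_{i=1}^m(x-i)$, $\prod_{i=1}^m(y-i)$, and the Lagrange interpolation polynomials of the remaining grid points. These have degree at most $2m$. So $|2m\mathsf H-\mathsf E|$ has no base points, and together with $|\mathsf H|$ it embeds $S$. Hence
\begin{equation}\label{eq:ample}
d'\mathsf H-2\mathsf E\ \text{ is very ample for }d'>4m.
\end{equation}
For large $d$ the smooth members of $\Lambda_g$ are thus geometrically connected. They have genus $g$ by adjunction.

We write $\cR=\cR(D)$ additively. It is an $\bF_2$-vector space of dimension at most $|D|$. For a finite Galois set $\Omega$, let $[\Omega]\in\cR$ be the function given by its permutation representation. We call the span of these the permutation classes; it is spanned by the classes of transitive $D$-sets. For a smooth projective one-dimensional $K$-scheme $C$, put $[C]=W(\operatorname{Pic}^0C,\cdot)$. This lies in $\cR$ by Corollary \ref{c:ab}. Every linear form on $\cR$ is evaluation at some $\tau\in\cT(D)$. So Proposition \ref{p:det} and \eqref{eq:ind} show that the test curves of size $|D|$, viewed as $K$-schemes, span $\cR$.

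For a nodal curve $Y$ put
$$
c(Y)=[\tilde Y]+[\text{branches at nodes}]+[\text{nodes}]+[\text{components}],
$$
where the last three sets are taken over $\overline K$. By Lemma \ref{l:fam}(ii) and \eqref{eq:full}, a one-parameter smoothing of a geometrically connected $Y$ has a smooth fibre $X$ with
\begin{equation}\label{eq:smooth}
[X]=c(Y)+[\text{point}].
\end{equation}
If $Y$ and $Y'$ meet transversally at smooth points, then
\begin{equation}\label{eq:add}
c(Y\cup Y')=c(Y)+c(Y')+[Y\cap Y'].
\end{equation}

Call a reduced plane curve $Y^*$ over $K$ a {\it switch} for $\varepsilon\in\cR$ if every $p$-adic neighbourhood of $Y^*$, among plane curves of the same degree, contains nodal curves $Y^+,Y^-$ with $c(Y^+)+c(Y^-)=\varepsilon$. We construct two kinds of switches.

(1) Let $K_1$ be the fixed field of a subgroup $D_1\subset D$. Every elliptic curve over $K_1$ has Weierstrass models arbitrarily close to the cubic $y^2=x^3$. Move this cubic by a general element of $\operatorname{PGL}_3(K_1)$, and let $Y^*$ be the union of its conjugates over $K$. The conjugates meet transversally at smooth points, with no three through a point. Form $Y^+$ and $Y^-$ in the same way from a Tate curve and from an elliptic curve with good reduction. When both are close to $Y^*$, their Galois sets of branches, nodes and components agree, by Krasner's lemma. So $Y^*$ is a switch for $[D/D_1]$.

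(2) Let $C$ be a test curve of size $|D|$. Embed it by a multiple of its rational point, project it generically to the plane, and take the union of the conjugates in general position. This gives a nodal plane curve $Y$ over $K$ with normalization $C$, whose degree $e$ is bounded in terms of $|D|$. Choose a line at infinity transversal to $Y$. Let $Y'$ be a Galois-stable union of $e$ lines with the same points at infinity and no three concurrent. Under homotheties with ratio tending to $0$, both $Y$ and $Y'$ tend to the union $Y^*$ of the $e$ lines joining these points to the origin. So $Y^*$ is a switch for $c(Y)+c(Y')$, which is $[C]$ plus a permutation class.

It follows that there are switches $Y_1^*,\dots,Y_r^*$ for the elements of a basis of $\cR$, with total degree $d_1$ bounded in terms of $|D|$. Move them by general elements of $\operatorname{PGL}_3(K)$. Then they avoid the blown-up points and meet transversally at smooth points, with no three through a point. We view them on $S$. Let $g$ be so large that $d-d_1>4m$. By \eqref{eq:ample} and Bertini's theorem, some smooth $Y_0\in|(d-d_1)\mathsf H-2\mathsf E|$ over $K$ meets their union transversally at smooth points.

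Choose the $Y_i^\pm$ close enough to $Y_i^*$. For each choice of signs,
$$
Y=Y_0\cup Y_1^\pm\cup\dots\cup Y_r^\pm
$$
is a nodal member of $\Lambda_g$. It is geometrically connected, being ample. The Galois sets of pairwise intersections do not depend on the signs, by Krasner's lemma. So by \eqref{eq:add}, $c(Y)$ runs over all of $\cR$ as the signs vary. The pencil joining $Y$ to a smooth member of $\Lambda_g$ is a smoothing of $Y$, and \eqref{eq:smooth} completes the proof.
\end{proof}

\end{document}
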